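# The achronal averaged null energy condition for Dirac and scalar fields on classical curved backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the averaged null energy condition along complete achronal null geodesics of four-dimensional, globally hyperbolic, null complete spacetimes obeying the null convergence condition, and along the generators of bifurcate Killing horizons. The curvature need not be small, and the only further geometric hypothesis is a regularity condition at the two ends of the geodesic. For the Dirac field the result holds in every Hadamard state. For the minimally coupled scalar field it holds in every Hadamard state of polynomial growth. The mass and the renormalisation constants are arbitrary.

## 1 Introduction

Quantum fields violate all pointwise energy conditions, so the global theorems of general relativity need a weaker premise. The usual candidate is the averaged null energy condition (ANEC),
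$$\int_\Gamma\omega(T_{ab})k^ak^b\,d\lambda\ \ge\ 0,$$
where $\Gamma$ is a complete null geodesic with affine parameter $\lambda$ and tangent $k$. Graham and Olum [2] observed that, to exclude time machines and wormholes between different asymptotic regions, one needs it only on *null lines*, that is, on complete achronal null geodesics. They conjectured that it holds there for self-consistent semiclassical solutions. Some restriction on the background is necessary [3, 4]. The basic test of the conjecture is therefore a quantum field on a *classical* background, one with $\mathrm{Ric}(X,X)\ge0$ for all null $X$. This is the problem formulated by Kontou and Olum in [5], and the subject of this paper.

Much is known in Minkowski spacetime [6, 7, 8], and physical arguments also cover interacting theories there and on some highly symmetric backgrounds [9, 10, 11]. Wall [12] derived the inequality on null lines assuming the generalised second law. For curved four-dimensional spacetimes the closest results are the following three, all for the minimally coupled scalar field.

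- Wald and Yurtsever [7] treated a restricted class of states on a bifurcate Killing horizon, assuming that an invariant Hadamard state exists. That assumption fails for Kerr spacetime [13].
- Fewster, Olum and Pfenning [14] treated geodesics surrounded by a flat tube.
- Kontou and Olum [15] treated the massless field on a classical background, to first order in the Riemann tensor.

The last two works show that the integral cannot converge uniformly to negative values on a whole family of geodesics.

We shall prove the inequality on a single null line, without symmetry and without expanding in the curvature (Theorem 4.1). We assume that the geometry is regular at the two ends of the line, in the sense of Definition 2.2. For the Dirac field the state is an arbitrary Hadamard state. For the scalar field we also assume polynomial growth, as in Wightman's temperedness axiom.

Our starting point is the method by which Dappiaggi, Hack and Pinamonti [1] obtained the trace anomaly of the Dirac field. They split the two-point function into the Hadamard parametrix $H$ and a regular part $W$. An exact property of $H+W$ then passes to $W$ up to a state-independent error, which is computed from $H$. In [1] that property is the field equation. Here it will be positivity, after restriction to a null hypersurface, and the error will turn out to be a total derivative.

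Section 2 provides the hypersurface, by Galloway's null splitting theorem [16]. In Section 3 we restrict the field to it, extending what is done for Killing horizons in [7, 13]. There we also control the transverse regularity of $W$ along the whole line, by a red-shift argument in the spirit of [17, 18]. Section 4 combines these facts with a frequency-resolved version of Fewster's positivity argument [19]. The calculations involving $H$ are in the appendix.

## 2 Null lines: a geometric overview

### 2.1 On horizons and their curvature

A spacetime will be smooth, four-dimensional, oriented, time-oriented and globally hyperbolic, with signature $(-,+,+,+)$ and a fixed spin structure. We write $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$.

**Definition 2.1.** *A **horizon** is a smooth, embedded, achronal null hypersurface $N$ whose null tangent $k$ satisfies $\nabla_Xk\in\mathbb Rk$ and $\mathrm{Ric}(k,X)=0$ for all $X\in TN$.*

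The first condition says that $N$ is totally geodesic. No Killing field is required.

**Proposition 2.1.** *If the spacetime is null complete and $\mathrm{Ric}(X,X)\ge0$ for all null $X$, then every null line is a generator of a horizon.*

*Proof.* Under these hypotheses, [16, Theorem 4.1] states that a null line lies in a smooth, closed, achronal, totally geodesic null hypersurface $N$. The Raychaudhuri equation gives $\mathrm{Ric}(k,k)=0$ on $N$. Thus $k$ minimises $\mathrm{Ric}(X,X)$ on the null cone, whose tangent space at $k$ is $k^\perp=TN$. $\square$

Let $\Gamma$ be a complete generator of a horizon $N$. By *adapted coordinates* $(\lambda,v,y)\in\mathbb R\times\mathbb R\times\mathbb R^2$ we mean a local diffeomorphism, defined near the $\lambda$-axis, with the following properties. It maps the axis to $\Gamma$ and embeds $\{v=0\}$ in $N$. On $\{v=0\}$ the field $k=\partial_\lambda$ is future-directed and null, with $\nabla_kk=0$ and $g(k,\partial_v)=-1$. Gaussian null coordinates are an example. We shrink $N$ to a neighbourhood of $\Gamma$ in $\{v=0\}$.

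On $N$ we have $\nabla v=-k$ and $\nabla g^{vv}=2\nabla_kk=0$, so $g^{vv}=O(v^2)$. The induced metric is a $\lambda$-independent metric $q$ in the variables $y$, with area element $dA$ and distance $d=d(y,y')$. By the Koszul formula, geodesics in $N$ project to geodesics of $q$. Hence the halved squared geodesic distance of nearby points of $N$ is
$$\sigma(x,x')=\tfrac12d(y,y')^2.\tag{1}$$

Let $e_1,e_2$ be obtained by orthonormalising the $\partial_{y^A}$, and let $\underline k$ be the null vector orthogonal to them with $g(k,\underline k)=-1$. As in the boost-weight classification of tensors [20], we give $k,e_A,\underline k$ the *weights* $1,0,-1$. The weight of a component of a covariant tensor is the sum of the weights of its arguments. Since $[k,e_A]=0$,
$$\nabla_kk=0,\qquad\nabla_ke_A\in\mathbb Rk,\qquad\nabla_k\underline k\in\mathrm{span}(e_1,e_2).\tag{2}$$

A *curvature polynomial* is a tensor formed by linear combinations, products and contractions from the metric, the volume form, a constant $m$ of dimension one, and the derivatives $\nabla^j\mathrm{Riem}$ of dimension $j+2$.

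**Lemma 2.1.** *On $N$, a curvature polynomial of dimension at most three has no components of weight $\ge2$. One of dimension four has no components of weight $\ge3$, and each of its components of weight two equals $\partial_\lambda b$, where $b$ is a universal linear combination of weight-one components of $\nabla\mathrm{Riem}$.*

*Proof.* Say that a tensor has order $j$ if its components of weight above $j$ vanish on $N$. Orders add under products and are preserved by contractions. The metric and the volume form have order $0$.

The flag $\mathbb Rk\subset TN$ is parallel along $N$. Therefore $\nabla_X$ preserves the order if $X\in TN$, and $\mathrm{Riem}(X,Y,k,Z)=0$ for $X,Y,Z\in TN$. The remaining components of positive weight are $\mathrm{Riem}(k,\underline k,k,e_A)=\pm\mathrm{Ric}(k,e_A)=0$. So $\mathrm{Riem}$ has order $0$. Every tensor with its symmetries has order $2$, in particular $\nabla_{\underline k}\mathrm{Riem}$. Hence $\nabla\mathrm{Riem}$ has order $1$.

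Consider a component of $\nabla_a\nabla_b\mathrm{Riem}$ of weight $\ge2$. It vanishes if the first direction is $e_A$. If the first direction is $\underline k$, it vanishes unless the second is $k$. We may then interchange the two, because their commutator is quadratic in $\mathrm{Riem}$ and has order $0$. Finally, $\nabla_k\nabla\mathrm{Riem}$ has order $1$, and by (2) its weight-one components are the $\lambda$-derivatives of those of $\nabla\mathrm{Riem}$. This covers all monomials of dimension at most four. $\square$

### 2.2 On the ends of a null line

We examine the region $|\lambda|\sim\ell$ through a rescaling of Penrose type [21]. For $0<\kappa<\frac12$ put
$$\iota_\ell(s,w,z)=(\ell s,\ \ell^{-1-2\kappa}w,\ \ell^{-\kappa}z),\qquad g_\ell=\ell^{2\kappa}\iota_\ell^*g .$$

**Definition 2.2.** *The generator $\Gamma$ is **tame** if there are adapted coordinates and $\kappa\in(0,\frac12)$ such that the following holds for every compact subset $\mathcal C$ of either half-space $\{\pm s>0\}$.*

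*(T1) The map $\iota_\ell$ embeds $\mathcal C$ for large $\ell$, and $g_\ell\to\eta=-2\,ds\,dw+dz^2$ in $C^\infty(\mathcal C)$ as $\ell\to\infty$.*

*(T2) There is a compact $\mathcal C'$ in the same half-space such that, for large $\ell$, every causal curve with endpoints in $\iota_\ell(\mathcal C)$ stays in $\iota_\ell(\mathcal C')$.*

**Remarks.** These conditions do not restrict any bounded part of $\Gamma$. Condition (T2) is a uniform version of strong causality, and a hypothesis of the same kind is made in [14, 15].

Condition (T1) does not require the curvature to decay. In Gaussian null coordinates,
$$g=-2\,d\lambda\,dv+v^2F\,d\lambda^2+2v\beta_A\,d\lambda\,dy^A+q_{AB}\,dy^Ady^B,\qquad q_{AB}|_\Gamma=\delta_{AB}.$$
Substitution shows that (T1) holds for every $\kappa$ if $F,\beta,q$ are bounded on a set $\{\langle\lambda\rangle|v|+|y|<c\}$, together with all their derivatives along $\langle\lambda\rangle\partial_\lambda$, $\langle\lambda\rangle^{-1}\partial_v$ and $\partial_y$.

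Each achronal branch of a bifurcate Killing horizon is a horizon with tame generators. Indeed, in normal exponential coordinates about the bifurcation surface the isometries act by $(\lambda,v,y)\mapsto(a\lambda,v/a,y)$. Invariant quantities of positive weight therefore vanish on $N$. Moreover $\iota_\ell$ is, up to an isometry, the dilation by $\ell^{-\kappa}$ about a bifurcation point. So (T1) is immediate and (T2) follows from strong causality. This covers the Minkowski, de Sitter, Schwarzschild and subextremal Kerr spacetimes.

For examples without Killing horizons, take $-2e^{F(u,v)}du\,dv+q$ on $\mathbb R^2\times S^2$. Here $F\in C_0^\infty(\mathbb R^2)$ is arbitrary and $q$ is round, with curvature larger than that of the first factor. Proposition 2.1 applies, and the curves of constant $v$ and $y$ are tame null lines.

From now on $\Gamma$ is tame. A *normal domain* is a causally convex open subset of a convex normal neighbourhood. We call two points of $N$ *close* if
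$$|\lambda-\lambda'|<c_0\langle\lambda\rangle,\qquad|y|,|y'|<c_0\langle\lambda\rangle^{-\kappa}.$$
We fix $c_0$ so small that, for each $\lambda$, these points lie in one normal domain and obey (1). This is possible by compactness for bounded $\lambda$ and by tameness for large $|\lambda|$.

## 3 Fields on a horizon: quantum aspects

### 3.1 Hadamard states and their null energy

The scalar field obeys $P\Phi=0$ with $P=\square-m^2-\xi R$. For spinors we put $D=-\gamma^a\nabla_a+m$, $D'=\gamma^a\nabla_a+m$ and $P=-DD'$, as in [1]. In our signature the $\gamma$-matrices can be chosen real. The Dirac field then consists of two Majorana fields, whose stress-energy tensors add.

Let $\Phi$ denote the scalar field or one Majorana component, and let $\mathsf L$ denote $P$ or $D$ accordingly. We set $\varsigma=0$ in the first case and $\varsigma=1$ in the second. In the symbol $\mp$, the upper sign refers to the scalar field.

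The operator $\mathsf L$ is formally self-adjoint for a real bilinear fibre form $\langle\cdot,\cdot\rangle$, which is antisymmetric for spinors. The smeared fields obey $\Phi(F)^*=\Phi(\bar F)$ and $\Phi(\mathsf LF)=0$. Their (anti)commutator is a constant multiple of $\int\langle F,EF'\rangle$, where $E=E^{\rm ret}-E^{\rm adv}$ is the causal propagator of $\mathsf L$.

Let $\omega$ be a state whose two-point function $\omega_2$ is of Hadamard type. It need not be quasi-free. In its GNS representation put $u(F)=\Phi(F)\Omega$. We use the following standard facts [22, 23, 24, 25].

**(H1)** The wavefront set of the vector-valued distribution $u$ consists of null covectors which are positive on future-directed timelike vectors.

**(H2)** On a normal domain $\omega_2=H+W$. Here $H=H_0$ for scalars, $H$ is a constant multiple of $D'_xH_0$ for spinors, and
$$H_0=\frac1{8\pi^2}\Big(\frac U{\sigma}+V\ln\sigma\Big),\qquad U=\Delta^{1/2}I,$$
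with the usual $i0$ prescription. The symbols $\Delta$ and $I$ denote the van Vleck determinant and the parallel transport. We truncate the series $V$ at an order so high that $W$ has as many derivatives as we need. The wavefront set of $H$ obeys the same bound as that of $\omega_2$, and $H\mp\bar H$ is the truncated Hadamard expansion of the (anti)commutator function $\omega_2\mp\bar\omega_2$.

It follows that $u$ is $L^2$-continuous on sections with a fixed compact support. Indeed $E$ maps $L^2_{\rm comp}$ to $L^2_{\rm loc}$. By (H1), $\omega_2$ is obtained from $\omega_2\mp\bar\omega_2$, up to a smooth kernel, by applying a pseudodifferential operator of order zero which separates the two half-cones.

Only some components of the field enter $T_{kk}=T_{ab}k^ak^b$. For the scalar field put $\Theta=\partial_\lambda\Phi|_N$.

For spinors let $\mathcal S=\ker\gamma(k)=\operatorname{ran}\gamma(k)$. This bundle has rank two and is isotropic for $\langle\cdot,\cdot\rangle$. It is preserved by parallel transport in $N$ and by $\gamma(X)$ for $X\in TN$. The flux form $\langle\psi,\gamma(k)\psi'\rangle$ is symmetric and semidefinite with kernel $\mathcal S$. It is thus a multiple of $\sum_{a=1}^2\langle\varepsilon_a,\psi\rangle\langle\varepsilon_a,\psi'\rangle$, for a basis $\varepsilon_1,\varepsilon_2$ of $\mathcal S$ with constant components in the spin frame over $(k,\underline k,e_A)$. By (2), $\nabla_k\varepsilon_a=0$. We put $\Theta=\langle\varepsilon,\Phi\rangle|_N$, where $\varepsilon$ is either basis element.

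A superscript $N$ on a kernel means that the operation $\Phi\mapsto\Theta$ has been applied in both arguments. Write $W_\Gamma(\lambda,\lambda')=W^N(\lambda,0;\lambda',0)$ and
$$e[r](\lambda)=r(\lambda,\lambda)\quad(\varsigma=0),\qquad e[r](\lambda)=\tfrac i4(\partial_{\lambda'}-\partial_\lambda)r\big|_{\lambda'=\lambda}\quad(\varsigma=1).$$
Contracting the point-split stress-energy tensors of [1, 26] with $k^ak^b$ removes the terms proportional to $g_{ab}$ and $R_{ab}$. With the sign which makes the energy positive in flat space, we obtain on $\Gamma$
$$\omega(T_{kk})=\operatorname{Re}\sum_\Theta e[W_\Gamma]\;-\;\xi\,\partial_\lambda^2\,\omega(:\!\Phi^2\!:)\;+\;C_{kk}.\tag{3}$$
The sum has one term for the scalar field. For the Dirac field it has four terms and the $\xi$-term is absent. We allow $C_{ab}$ to be any curvature polynomial of dimension four, which covers the renormalisation freedom.

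After pull-back by $\iota_\ell$ and multiplication by a power of $\ell$, the field becomes that of the metric $g_\ell$ with mass $\ell^{-\kappa}m$. We mark the rescaled objects with an index $\ell$, and we use frames for $g_\ell$ which extend its null frame on $\{w=0\}$ and converge as $\ell\to\infty$. Kernels of $\Theta$ scale as
$$r(\lambda,y;\lambda',y')=\ell^{2\kappa-2+\varsigma}\,r_\ell(s,z;s',z'),\qquad e[r]\,d\lambda=\ell^{2\kappa-1}e[r_\ell]\,ds.\tag{4}$$

By (T2), the causal propagator on $\iota_\ell(\mathcal C)$ is determined by $g_\ell$ on a fixed compact set. By (T1), the Hadamard coefficients and the energy estimates of $g_\ell$ are uniformly controlled there. Consequently the wavefront estimates for $H_\ell$, and the $C^j$ bounds on the state-independent remainder $W_\ell\mp\bar W_\ell$, hold with constants $O(\ln\ell)$. The logarithm comes from rescaling $\ln\sigma$.

**Definition 3.1.** *The state is **tempered** along $\Gamma$ if for each $\mathcal C$ as above there are $C$ and $M$ such that $\|u_\ell(F)\|\le C\ell^M\|F\|_{C^M}$ for all $F$ supported in $\mathcal C$ and all large $\ell$.*

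In Minkowski spacetime this holds whenever $\omega_2$ is a tempered distribution. On a bifurcate Killing horizon it allows exponential growth in Killing time at any rate.

**Lemma 3.1.** *Every state of the Dirac field is tempered.*

*Proof.* We have $\|u_\ell(F)\|^2\le\{\Phi_\ell(F)^*,\Phi_\ell(F)\}\le C\|F\|_{L^2}^2$, by the uniform energy estimate. $\square$

### 3.2 The restriction to the horizon

Let $f\in C_0^\infty(N)$. Choose a test section $\tilde f$, supported in a thin neighbourhood of $\operatorname{supp}f$, such that on $N$
$$\tilde f=-\tfrac12f\quad(\varsigma=0),\qquad\gamma(k)\tilde f=-f\varepsilon\quad(\varsigma=1).$$
Let $1_\pm$ be the indicator function of $\{\pm v>0\}$. For a classical solution, Green's formula gives $\int\langle1_+\mathsf L\tilde f,\Phi\rangle=\int_Nf\Theta\,d\lambda\,dA$. Using the $L^2$-continuity of $u$, we therefore define
$$\Theta(f)\Omega=u(1_+\mathsf L\tilde f).$$
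This does not depend on the extension. If $f=0$, then $1_+\mathsf L\tilde f=\mathsf L(1_+\tilde f)$ with $1_+\tilde f$ in the Sobolev space of order $1-\varsigma$, and $u$ annihilates such a section by Friedrichs' lemma.

Let $J$ be a bounded open interval. Let $h(y)$ be a real test function with $|y|<c_0\langle\lambda\rangle^{-\kappa}$ on $\bar J\times\operatorname{supp}h$, and let $\|h\|$ be its norm in $L^2(dA)$. On $J\times J$ define
$$G_h(\varphi,\varphi')=\big(\Theta(\bar\varphi\otimes h)\Omega\,\big|\,\Theta(\varphi'\otimes h)\Omega\big).$$
We compare it with the chiral vacuum
$$G_0(\lambda,\lambda')=\int_0^\infty\mu(p)e^{-ip(\lambda-\lambda')}dp,\qquad\mu(p)=\frac p{4\pi}\ \ (\varsigma=0),\qquad\mu(p)=\frac1{2\pi}\ \ (\varsigma=1).$$

For close points with $y\ne y'$, let $K$ be the pointwise value of $H^N$. Write $K_h$ and $W_h$ for the integrals of $K$ and $W^N$ against $h(y)h(y')\,dA\,dA'$. By Proposition A.1, $K_h$ is smooth. Finally put $\varphi_\alpha(\lambda)=\varphi(\lambda)e^{i\alpha\lambda}$.

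**Proposition 3.1.**

*(a) For $\varphi\in C_0^\infty(J)$, the vector $\Theta(\varphi_\alpha\otimes h)\Omega$ decays rapidly as $\alpha\to+\infty$.*

*(b) The kernel $r_h=G_h-\|h\|^2G_0$ is smooth on $J\times J$. It is symmetric for scalars and antisymmetric for spinors.*

*(c) For $|\lambda-\lambda'|<c_0\langle\lambda\rangle$ we have $r_h=W_h+K_h$.*

*Proof.* (a) Solve the eikonal equation near the support with $\varrho|_N=\lambda$. Then $\nabla\varrho=-\underline k$ is transverse to $N$. For every $n$, the transport equations yield sections
$$Z_\alpha=e^{i\alpha\varrho}\sum_{j=0}^n\alpha^{-j}a_j,\qquad PZ_\alpha=O(\alpha^{-n}),$$
with freely prescribed compactly supported values $a_j|_N$.

For scalars, choose these values so that $Z_\alpha$ has the boundary value required for $f=\varphi_\alpha\otimes h$. For spinors use $\alpha^{-1}D'Z_\alpha$ instead. Since $\gamma(k)\gamma(\underline k)$ maps onto $\mathcal S$, the $a_j|_N$ can be chosen recursively to meet the boundary condition up to $\alpha^{-n-1}e^{i\alpha\lambda}$ times a fixed section of $\mathcal S$. This error is removed by a correction of $C^1$-norm $O(\alpha^{-n})$.

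Multiply by a cut-off in $v$ which equals one near $N$, and call the result $\tilde f$. Up to $O(\alpha^{-n})$ in $L^2$, the section $1_+\mathsf L\tilde f$ is a finite sum of powers of $\alpha$ times $e^{i\alpha\varrho}$ times fixed test sections. By (H1), $-d\varrho\notin WF(u)$, so these terms contribute rapidly decaying vectors.

(b) Put $A_\pm=1_\pm\mathsf L\tilde f$ and $A'_\pm=1_\pm\mathsf L\tilde f'$. These sections vanish almost everywhere outside $I^\pm(N)$. Achronality gives
$$\int\langle A_-,E^{\rm ret}A'_+\rangle=0=\int\langle A_+,E^{\rm adv}A'_-\rangle.$$
Since $A_++A_-=\mathsf L\tilde f$, and likewise for $A'_\pm$, it follows that
$$\int\langle A_+,EA'_+\rangle=\int_{v>0}\big(\langle\tilde f,\mathsf L\tilde f'\rangle-\langle\mathsf L\tilde f,\tilde f'\rangle\big).$$
By Green's formula this is a flux through $N$. Thus the commutator of $\Theta(f)$ and $\Theta(f')$ is $\frac i2\int f\,\partial_\lambda f'\,d\lambda\,dA$ for scalars. For spinors the anticommutator is $\int ff'\,d\lambda\,dA$, which fixes the normalisation of $\varepsilon$ used in (3). These are the relations obeyed by $G_0$, so $r_h$ has the stated symmetry.

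Consider $r_h(\varphi_\alpha,\varphi_{\alpha'})$. By (a) and the Cauchy–Schwarz inequality it decays rapidly in the sectors $\alpha'\ge|\alpha|$ and $-\alpha\ge|\alpha'|$. By symmetry it decays in the other two sectors as well. Hence $r_h$ is smooth.

(c) By Proposition A.2, on either side of the diagonal $r_h-W_h-K_h$ is a constant multiple of $(\lambda-\lambda')^{\varsigma-2}$. It is also continuous across the diagonal, so it vanishes. $\square$

### 3.3 On the red-shift and transverse regularity

A wave which runs close to $\Gamma$ at large $|\lambda|$ has a much higher frequency near $\lambda=0$, where the Hadamard condition controls it. The next proposition makes this quantitative. Its essential feature is that the power of $\ell$ does not depend on the number of derivatives.

**Proposition 3.2.** *Let $\omega$ be a tempered Hadamard state. There is $M$ such that the following holds for every $j$, if the truncation order in (H2) is large enough. For $\Psi(s,s')$ supported in $(\frac9{10},\frac{11}{10})^2$ or in its negative, for $|z|,|z'|\le\frac1{20}$, $|\mathbf a|=j$ and large $\ell$,*
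$$\Big|\iint\Psi\;\partial^{\mathbf a}_{z,z'}W^N_\ell\,ds\,ds'\Big|\le C_j\,\ell^M\,\|\Psi\|_{C^{j+M}}.\tag{5}$$

*Proof.* We treat $s>0$, the other end being analogous. The exponent $M$ may increase from line to line but never depends on $j$. Put $o=(1,0,0)$ and write covectors as $p=(p_s,p_w,p_z)$.

*Step 1: one change of scale.* Choose a symbol $a\in C_0^\infty(T^*\mathbb R^4)$ with
$$\operatorname{supp}a\subset\{|x-o|<\tfrac12,\ \ \tfrac12<-p_w<4,\ \ |p_s|+|p_z|<-p_w\},$$
$$a=1\ \text{ on }\ \{|x-o|\le\tfrac14,\ \ 1\le-p_w\le2,\ \ |p_s|+|p_z|\le-\tfrac12p_w\}.$$
Let $Q_\tau$ be a compactly supported quantisation of $a(x,p/\tau)$, and set
$$Y(\ell,\tau)=\sup_{\tau'\ge\tau}\ \sup_{\|\Xi\|=1}\big\|Q_{\tau'}(\Xi|u_\ell)\big\|_{L^2},$$
where $\Xi$ ranges over the GNS space. On $\operatorname{supp}a$ we have $p(\partial_s+\partial_w)<0$. So (H1) shows that $Y$ decays rapidly in $\tau$, uniformly on bounded intervals of large $\ell$.

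We use the semiclassical elliptic and propagation estimates [27, Theorems E.33 and E.47] in the following form. Let $Q$ and finitely many $Q^{(i)}$ be compactly supported and compactly microlocalised, with semiclassical parameter $1/\tau$. Suppose that every null covector in the microsupport of $Q$ is joined by a bicharacteristic to a point where some $Q^{(i)}$ is elliptic. Then solutions of $P\phi=0$ satisfy
$$\|Q\phi\|_{L^2}\le C_0\sum_i\|Q^{(i)}\phi\|_{L^2}+C_{j,M}\,\tau^{-j}\|\chi_1\phi\|_{H^{-M}}.\tag{6}$$
Here $\chi_1$ is a cut-off equal to one near the supports and the bicharacteristic segments, and $C_0$ does not depend on $j$. The proofs apply to systems with scalar principal symbol. The constants are uniform if the coefficients of $P$ are bounded in $C^\infty$ and the metric stays close to a fixed one; compare [18, Section 2.7].

An $\eta$-null bicharacteristic starting in $\operatorname{supp}a$ has $|dw/ds|\le1$ and $|dz/ds|\le1$. For $\Lambda>2$ it therefore reaches $s=1/\Lambda$ with $|w|,|z|\le2$. The transition from the chart $\iota_\ell$ to $\iota_{\ell/\Lambda}$ is
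$$(s,w,z;\,p_s,p_w,p_z)\mapsto(\Lambda s,\Lambda^{-1-2\kappa}w,\Lambda^{-\kappa}z;\ \Lambda^{-1}p_s,\Lambda^{1+2\kappa}p_w,\Lambda^\kappa p_z).$$
Fix $\Lambda$ large. The image of the endpoint then satisfies
$$|x-o|<\tfrac18,\qquad|p_s|+|p_z|<-\tfrac14p_w,\qquad2<-p_w<2^{i_0}$$
for a fixed $i_0$. By (T1) the same is true for $g_\ell$, once $\ell$ exceeds some $\ell_0$.

We can thus apply (6) with $Q=Q_\tau$, taking for $Q^{(i)}$ the operators $Q_{2^i\tau}$, $0\le i\le i_0$, of the chart $\iota_{\ell/\Lambda}$. Temperedness bounds the last term, and we obtain
$$Y(\ell,\tau)\le C_*\,Y(\ell/\Lambda,\tau)+C_j\,\ell^M\tau^{-j},$$
with $C_*$ independent of $j$.

*Step 2: iteration.* After $O(\ln\ell)$ steps we reach a bounded range of $\ell$. The accumulated factor is a power of $\ell$ independent of $j$, so $Y(\ell,\tau)\le C_j\ell^M\tau^{-j}$.

Let $\chi$ be supported in $\{|x-o|<\frac14\}$ and equal to one on $\{|x-o|\le\frac18\}$. It follows that, componentwise,
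$$\|u_\ell(\chi e^{-ix\cdot p})\|\le C_j\,\ell^M\langle p\rangle^{-j}\tag{7}$$
on the cone $|p_s|+|p_z|\le-\frac14p_w$. The $\eta$-null cone is $2p_sp_w=|p_z|^2$. Hence, for small $c>0$, the rest of the cone $\{|p_s|\le c|p|,\ p_w\le0\}$ is uniformly non-characteristic. Ellipticity and temperedness extend (7) to this larger cone.

*Step 3: the kernel $W$.* Let $\hat W(p,p')$ be the Fourier transform of $(\chi\otimes\chi)W_\ell$, and put $\Pi=1+|p|+|p'|$. Temperedness gives $|\hat W|\le C\ell^M\Pi^M$. We claim that
$$|\hat W(p,p')|\le C_j\,\ell^M\Pi^{-j}\qquad\text{if }\ |p_s|+|p'_s|\le c\max(|p|,|p'|).\tag{8}$$
Suppose $|p'|\ge|p|$. If $p'_w\le0$, the contribution of $\omega_2$ is bounded by (7) and the Cauchy–Schwarz inequality, and that of $H_\ell$ by its wavefront estimates. If $p'_w\ge0$, the same argument bounds the transform of $\bar W_\ell$, and $W_\ell\mp\bar W_\ell$ is $O(\ln\ell)$ in $C^j$. The case $|p|\ge|p'|$ is identical, with the signs reversed.

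By Fourier inversion, the left side of (5) is at most
$$C\int|\hat W(p,p')|\,\Pi^{j+2}\,|\hat\Psi(-p_s,-p'_s)|\,dp\,dp'.$$
On the cone in (8) we use that estimate. On its complement we use $|\hat\Psi|\le C\|\Psi\|_{C^i}\Pi^{-i}$ with $i=j+M+11$. $\square$

## 4 The averaged null energy

### 4.1 Transverse smearing: the problem

Let $f\in C_0^\infty(\mathbb R)$ be real and put $\varphi=f(\cdot/L)$. Positivity of $G_h$ will give $\int\varphi^2e[r_h]\ge-C\|h\|^2/L$. This bound diverges when $h$ tends to a delta function, in line with the absence of state-independent bounds on finite null segments [28]. So the width of $h$ must stay well above $L^{-1/2}$.

Proposition 3.2 allows us to remove such a smearing, but only at moderate frequencies along $\Gamma$. We therefore need an inequality for each frequency band separately. We obtain it by splitting the two points with a dilation of $\lambda$, since dilations preserve the sign of the frequency.

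For a kernel $r(\lambda,\lambda')$ define
$$R_t(\lambda,\lambda')=\big((\varphi\otimes\varphi)\,r\big)(e^{t/2}\lambda,\,e^{-t/2}\lambda'),\qquad c[r](t)=\int e[R_t](\lambda)\,d\lambda.\tag{9}$$
Note that $c[r](0)=\int\varphi^2e[r]\,d\lambda$. For an even Schwartz function $\rho$ put
$$\check\rho(t)=\frac1{2\pi}\int\rho(\beta)e^{i\beta t}d\beta,\qquad\mathcal E_\rho[r]=\int\check\rho(t)\,c[r](t)\,dt.$$

**Lemma 4.1.** *Let $\operatorname{supp}\varphi\subset J$, and suppose that $0\le\rho(\beta)\le a\beta^{2j}$ for all $\beta$, with an integer $j\ge0$. Then*
$$\mathcal E_\rho[r_h]\ge-C\,a\,\|h\|^2/L,$$
*where $C$ depends only on $f$ and $j$.*

*Proof.* Put $\nu(\alpha)=1/\pi$ for scalars and $\nu(\alpha)=\alpha/2\pi$ for spinors, and define
$$Z[G](t)=\int_0^\infty\nu(\alpha)\,G\big(\varphi_{-e^{-t/2}\alpha},\,\varphi_{e^{t/2}\alpha}\big)\,d\alpha.$$
By the symmetry in Proposition 3.1(b), $Z[r_h](-t)$ is the same integral taken over $\alpha<0$. A change of variables and Fourier inversion give
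$$Z[r_h](t)+Z[r_h](-t)=\int_{\mathbb R}d\alpha\,\nu(\alpha)\iint R_t\,e^{i\alpha(\lambda'-\lambda)}d\lambda\,d\lambda'=2\,c[r_h](t).$$
Hence
$$\mathcal E_\rho[r_h]=\int\check\rho\,Z[G_h]\,dt-\|h\|^2\int\check\rho\,Z[G_0]\,dt.$$

Set $X(x)=(e^x\nu(e^x))^{1/2}\,\Theta(\varphi_{e^x}\otimes h)\Omega$ for $x\in\mathbb R$. By Proposition 3.1(a) this function decays exponentially at both ends. We have $Z[G_h](t)=\int(X(x-\frac t2)\,|\,X(x+\frac t2))\,dx$, and so
$$\int\check\rho\,Z[G_h]\,dt=\frac1{2\pi}\int\rho(\beta)\,\|\hat X(\beta)\|^2d\beta\ \ge0.$$

The same identity holds for $G_0$, with $X$ replaced by the $L^2(\mathbb R_+,dp)$-valued function
$$X_0(x)=\big(e^x\nu(e^x)\mu(p)\big)^{1/2}\int\varphi(\lambda)e^{i(p+e^x)\lambda}d\lambda.$$
This is a Schwartz function of $x$, so $\int\beta^{2j}\|\hat X_0\|^2d\beta$ is finite. As $\mu(p)\nu(\alpha)$ is homogeneous of degree one, that integral is proportional to $1/L$. $\square$

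### 4.2 The solution and the averaged null energy condition

**Theorem 4.1.** *Let $\Gamma$ be a tame complete generator of a horizon. In particular, $\Gamma$ may be any tame null line of a null complete spacetime obeying the null convergence condition. Let $\omega$ be either*

*(i) any Hadamard state of the Dirac field, or*

*(ii) a tempered Hadamard state of the minimally coupled scalar field.*

*The mass and the renormalisation constants are arbitrary. There is $\delta>0$, depending only on $\kappa$, such that for every real $f\in C_0^\infty(\mathbb R)$*
$$\int f(\lambda/L)^2\,\omega(T_{kk})(\Gamma(\lambda))\,d\lambda\ \ge\ -C_{\omega,f}\,L^{-\delta},\qquad L\ge1.\tag{10}$$
*For a tempered Hadamard state of the scalar field with $\xi\ne0$, the lower limit of the left side as $L\to\infty$ is non-negative, provided that $\omega(:\!\Phi^2\!:)=o(|\lambda|)$ along $\Gamma$. In all these cases*
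$$\lim_{a\to\infty}\int_{-a}^a\omega(T_{kk})\,d\lambda\ \ge\ 0\tag{11}$$
*whenever the limit exists in $[-\infty,\infty]$.*

*Proof.* We may take $L$ large. Fix $\kappa'\in(\kappa,\frac12)$ and an integer $\theta$ with $\theta(1-\kappa/\kappa')\ge2$. For $n\ge0$ put
$$A_n=2^nL^{\kappa'/\theta},\qquad\epsilon_n=A_n^{-\theta}.$$
Then $\epsilon_0=L^{-\kappa'}$ and $L^\kappa\epsilon_n\le A_n^{-2}$.

*Frequency bands.* Take a real, even, non-zero $\psi\in C_0^\infty(\mathbb R)$ and set
$$\rho(\beta)=c\int_{\beta}^\infty x^{2\theta+1}\hat\psi(x)^2dx,$$
with $c$ chosen so that $\rho(0)=1$. This is an even Schwartz function, decreasing in $|\beta|$, with $1-\rho=O(\beta^{2\theta+2})$. Moreover $\check\rho$ has compact support. Define
$$\rho_0=\rho(\cdot/A_0),\qquad\rho_n=\rho(\cdot/A_n)-\rho(\cdot/A_{n-1}),\qquad\mathcal E_n=\mathcal E_{\rho_n}.$$
Then $0\le\rho_0\le1$, and $0\le\rho_n\le C(\beta/A_n)^{2\theta+2}$ for $n\ge1$. The functions $\check\rho_n$ are supported in $|t|\le C/A_n$ and are bounded in $L^1$. Their partial sums form an approximate identity.

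*Transverse profiles.* Let $M$ be as in Proposition 3.2, which applies in case (i) by Lemma 3.1. Fix $j$ with $(j-M-2)\kappa'/\theta\ge M+1$. Choose a real $\zeta\in C_0^\infty(\mathbb R^2)$ with integral one and vanishing moments of orders $1,\dots,j-1$. Define $h_n$ by
$$h_n\,dA=\epsilon_n^{-2}\zeta(y/\epsilon_n)\,d^2y,$$
so that $\|h_n\|^2\le C\epsilon_n^{-2}$.

For large $L$, all pairs of points entering $\mathcal E_n[r_{h_n}]$ are close. By Proposition 3.1(c),
$$\int\varphi^2e[W_\Gamma]\,d\lambda=\sum_n\mathcal E_n[W_\Gamma]=\sum_n\Big(\mathcal E_n[r_{h_n}]+\mathcal E_n[W_\Gamma-W_{h_n}]-\mathcal E_n[K_{h_n}]\Big).\tag{12}$$
We estimate the three terms in turn.

*The first term.* Lemma 4.1 gives
$$\sum_n\mathcal E_n[r_{h_n}]\ \ge\ -\frac CL\Big(\epsilon_0^{-2}+\sum_{n\ge1}A_n^{-2\theta-2}\epsilon_n^{-2}\Big)\ \ge\ -CL^{2\kappa'-1}.\tag{13}$$

*The second term.* Insert a partition of unity in the $\lambda$-integral in (9). It consists of one function with a fixed compact support and of rescaled bump functions supported in $\pm\ell\,(\frac{19}{20},\frac{21}{20})$, where $\ell$ runs through a geometric progression. Only $O(\ln L)$ values of $\ell$ contribute, and they obey $\ell\le CL$.

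The central piece is $O(\epsilon_n)$, because $W$ is regular on a fixed compact set.

For the other pieces, use (4) and the change of variables $(t,s)\mapsto(e^{t/2}s,e^{-t/2}s)$. The piece of $\mathcal E_n[r]$ at scale $\ell$ becomes
$$\ell^{2\kappa-1}\iint\Psi\,r_\ell\,ds\,ds',\qquad\|\Psi\|_{C^i}\le C_iA_n^{i+2}.$$
In the variable $z$, the profile $h_n$ has width $\ell^\kappa\epsilon_n\le CA_n^{-2}$. Expand $\iint\Psi W_\ell^N\,ds\,ds'$ about $z=z'=0$, with remainder of order $j$. The moment conditions and (5) bound the piece of $\mathcal E_n[W_\Gamma-W_{h_n}]$ by $CL^MA_n^{j+M+2}A_n^{-2j}$. By the choice of $j$,
$$\sum_n\big|\mathcal E_n[W_\Gamma-W_{h_n}]\big|\le CL^{-\kappa'}+CL^{-1}\ln L.\tag{14}$$

*The third term.* We have $|\varphi^{(i)}|\le C_i\langle\lambda\rangle^{-i}$ uniformly in $L$, and $\langle\lambda\rangle^{2\kappa-2}$ is integrable. By Proposition A.1(a), every $t$-derivative of $c[K_{h_n}]$ is therefore $O(\epsilon_n^{-1})$ near $t=0$, uniformly in $L$. The moments of $\check\rho_n$ of order below $2\theta+2$ vanish, except that $\int\check\rho_0=1$. Taylor's formula gives
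$$\mathcal E_n[K_{h_n}]=\delta_{n0}\int\varphi^2e[K_{h_0}]\,d\lambda+O(A_n^{-\theta-2}).$$
By Proposition A.1(b), $e[K]$ is a total derivative up to a small remainder. Integrating by parts,
$$\Big|\int\varphi^2e[K_{h_0}]\,d\lambda\Big|\le C|\ln\epsilon_0|\Big(\frac1L\int_{|\lambda|\le CL}\langle\lambda\rangle^{2\kappa-1}d\lambda+L^\kappa\epsilon_0\int\langle\lambda\rangle^{2\kappa-2}d\lambda\Big).$$
Hence
$$\sum_n\big|\mathcal E_n[K_{h_n}]\big|\le C\big(L^{2\kappa-1}+L^{\kappa-\kappa'}\big)\ln L.\tag{15}$$

*Conclusion.* It remains to treat the last two terms in (3). By Lemma 2.1, $C_{kk}=\partial_\lambda b$. By (T1), the weight-one components of $\nabla\mathrm{Riem}$ are $O(\langle\lambda\rangle^{2\kappa-1})$. So $\int\varphi^2C_{kk}\,d\lambda=O(L^{2\kappa-1})$. Together with (12)–(15), this proves (10) for any $\delta<\min(1-2\kappa',\,\kappa'-\kappa)$.

If $\xi\ne0$ there is the further term $-\xi\int(\varphi^2)''\,\omega(:\!\Phi^2\!:)\,d\lambda$. It tends to zero under the stated hypothesis, since $(\varphi^2)''=O(L^{-2})$ is supported in $|\lambda|\le CL$.

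Finally, take $f$ even, non-increasing in $|\lambda|$ and equal to one near the origin. The left side of (10) is then an average of $\int_{-a}^a\omega(T_{kk})\,d\lambda$ over values of $a$ comparable to $L$. This gives (11). $\square$

**Remarks.** The condition on the Wick square cannot be dropped for general $\xi$. In Minkowski spacetime with $m=0$, the coherent state over the classical solution $\Phi=\lambda$ is tempered and has $\omega(T_{kk})=1-2\xi$.

The proof also shows how the known counterexamples are avoided. Achronality gives the commutation relations in Proposition 3.1(b), which fail for a geodesic winding around a Casimir cylinder. The convergence condition enters through Lemma 2.1, which turns the scale anomaly exploited in [3] into a total derivative.

## 5 Conclusions and outlook

We have proved the averaged null energy condition on tame null lines of classical backgrounds, for arbitrary curvature and mass. For the Dirac field the Hadamard property is the only assumption on the state. In particular, the inequality holds on every generator of the bifurcate Kerr horizon in every Hadamard state of that field.

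Three questions remain open. The first is whether tameness can be relaxed: the perturbative result of [15] allows curvature which oscillates along the geodesic without decay, and (T1) does not. The second is whether temperedness is needed for the scalar field. The third is the self-consistent conjecture of [2], about which we make no claim. Once back-reaction is included the convergence condition may fail, and Proposition 2.1 is no longer available.

## A Calculations with the Hadamard parametrix

### A.1 On the parametrix between different generators

**Proposition A.1.** *For close points with $y\ne y'$ we have $K=\mathsf a/\sigma+\mathsf b\ln\sigma$, where $\mathsf a,\mathsf b$ are smooth and $\mathsf a=0$ for $y=y'$. Moreover:*

*(a) $|\partial_\lambda^i\partial_{\lambda'}^{i'}K|\le C_{ii'}\,\langle\lambda\rangle^{2\kappa-2+\varsigma-i-i'}\,d^{-1}$.*

*(b) At fixed $y,y'$ we have $e[K]=\partial_\lambda B+B'$, where*
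$$|B|\le C\langle\lambda\rangle^{2\kappa-1}(1+|\ln d|),\qquad|B'|\le C\langle\lambda\rangle^{3\kappa-2}\,d\,(1+|\ln d|).$$

*Proof.* Since $\mathrm{Riem}(k,e_A,k,e_B)=0$, the transverse Jacobi fields along a generator are affine in $\lambda$. Hence $\Delta=1$ for $y=y'$.

For scalars, (1) gives $8\pi^2\mathsf a=\partial_\lambda\partial_{\lambda'}U$ and $8\pi^2\mathsf b=\partial_\lambda\partial_{\lambda'}V$. So $\mathsf a=0$ for $y=y'$.

For spinors, write $\varepsilon'=\varepsilon(x')$. Up to a constant factor,
$$K=\Big\langle\varepsilon,\Big(-\frac{\gamma(\nabla\sigma)U}{\sigma^2}+\frac{D'U+\gamma(\nabla\sigma)V}{\sigma}+(D'V)\ln\sigma\Big)\varepsilon'\Big\rangle.\tag{16}$$
The first term vanishes, because $\nabla\sigma\in TN$, $U\varepsilon'\in\mathcal S$ and $\mathcal S$ is isotropic. Now let $y=y'$. Then $\nabla\sigma\in\mathbb Rk$, so $\gamma(\nabla\sigma)V\varepsilon'\in\mathcal S$. In
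$$D'=-\gamma(\underline k)\nabla_k-\gamma(k)\nabla_{\underline k}+\sum_A\gamma(e_A)\nabla_{e_A}+m,$$
the first term annihilates $U\varepsilon'=I\varepsilon'$, and the others map $U\varepsilon'$ into $\mathcal S$. Thus again $\mathsf a=0$.

All $\lambda$- and $\lambda'$-derivatives of $\mathsf a$ are therefore $O(d)$, while $\sigma$ does not depend on $\lambda,\lambda'$. This proves (a) for bounded $\lambda$. For $|\lambda|\sim\ell$ the same estimate holds uniformly for $g_\ell$, with $d$ replaced by $\ell^\kappa d\ge d$ outside the logarithm. Then (4) gives (a).

For (b), take $\lambda=\lambda'$ and let $X=\exp_x^{-1}x'\in T_xN$. Then $X=O(d)$, and its components $X^A$ along $e_A$ depend only on $y,y'$. The functions $e[\mathsf a]$ and $e[\mathsf b]$ are built from $\sigma,U,V$ and their covariant derivatives. They are contracted with two copies of $k$ for scalars, and with $k,\varepsilon,\varepsilon'$ for spinors.

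Transport $k(x')$ and $\varepsilon'$ to $x$ along the connecting geodesic. The results lie in $\mathbb Rk$ and in $\mathcal S$, and differ from $k$ and $\varepsilon$ by $O(d)$. Now take the covariant Taylor expansion in $X$. By the Hadamard recursion relations [1, Appendix A], its $n$-th coefficient is a curvature polynomial, of dimension $n+2$ for $e[\mathsf a]$ and $n+4$ for $e[\mathsf b]$.

In the spinor case these polynomials are also contracted with bilinears $\langle\varepsilon,\gamma^{a_1}\cdots\gamma^{a_i}\tilde\varepsilon\rangle$, where $\tilde\varepsilon\in\mathcal S$. The boost $k\mapsto ak$ acts on $\mathcal S$ by $a^{1/2}$. So such a bilinear is a combination of tensor products of frame vectors of total weight one.

In both cases only components of weight at least two occur. Lemma 2.1 yields
$$e[\mathsf a]=(\partial_\lambda b_{AB})X^AX^B+O(d^3),\qquad e[\mathsf b]=\partial_\lambda b+O(d),$$
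where $b_{AB}$ and $b$ are universal combinations of weight-one components of $\nabla\mathrm{Riem}$ at $x$. Put
$$B=b_{AB}X^AX^B/\sigma+b\ln\sigma.$$
Then (b) holds for bounded $\lambda$. For $|\lambda|\sim\ell$ the Taylor remainders are uniform for $g_\ell$, with $\ell^\kappa d$ in place of $d$, and (4) supplies the stated powers. $\square$

### A.2 On the contribution of a single generator

**Proposition A.2.** *In each of the regions $0<\pm(\lambda-\lambda')<c_0\langle\lambda\rangle$, the kernel $G_h-W_h-K_h$ is a constant multiple of $\|h\|^2(\lambda-\lambda')^{\varsigma-2}$.*

*Proof.* Let $f$ and $f'$ be products of $h$ with test functions whose supports satisfy $0<\lambda-\lambda'<c_0\langle\lambda\rangle$. Take their extensions to be $f$ and $f'$ times fixed smooth sections. By the $L^2$-continuity of $u$, the value of $G_h$ is
$$\lim_{v'\downarrow0}\ \omega_2\big(1_{\{v>0\}}\mathsf L\tilde f,\ 1_{\{v>v'\}}\mathsf L\tilde f'\big).$$
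Modulo the range of $\mathsf L$, the two arguments are layers on $\{v=0\}$ and $\{v=v'\}$. For points $x,x'$ on these layers, (1) gives
$$\sigma=\tfrac12d^2+v'\vartheta$$
with $\vartheta$ smooth. At $y=y'$, $v'=0$ we have $\nabla'\sigma=-(\lambda-\lambda')k$, and hence $\vartheta=\lambda-\lambda'$.

Thus $\sigma\ge c(d^2+v')$ for small $v'>0$, and $\omega_2$ is smooth near the product of the layers. Approximating the two step functions by smooth ones, we see that the pairing is the ordinary integral of $H+W$ over the layers. The part $W$ gives $W_h$ in the limit. In the part $H$ we may discard all terms of size
$$O(v'/\sigma)\qquad\text{or}\qquad O\big(v'(d+v')/\sigma^2\big),\tag{17}$$
since their integrals over $y'$ tend to zero.

For scalars, recall that $\nabla v=-\partial_\lambda+O(v)$ and $g^{vv}=O(v^2)$. After tangential integrations by parts, the second layer acts on a function $\phi$ as $\int f'\partial_{\lambda'}\phi\,d\lambda'dA'$, plus terms $O(v')\phi$ and $O(v'^2)\partial_v\phi$. The latter contribute errors of type (17). Next, the $\lambda$- and $\lambda'$-derivatives of $\sigma$ are $O(v')$. The functions $U-1$ and $\vartheta-(\lambda-\lambda')$ are $O(d+v')$, and so are their $\lambda$- and $\lambda'$-derivatives. Therefore, modulo (17),
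$$8\pi^2\partial_\lambda\partial_{\lambda'}H=-\frac{2v'^2}{\sigma^3}+\frac{\partial_\lambda\partial_{\lambda'}U}\sigma+(\partial_\lambda\partial_{\lambda'}V)\ln\sigma.$$

For spinors, the integrand is (16), with $\varepsilon'$ extended smoothly off $N$. The numerator $\langle\varepsilon,\gamma(\nabla\sigma)U\varepsilon'\rangle$ vanishes for $v'=0$. Consider its $v'$-derivative at $y=y'$, $v'=0$. Since $\langle\varepsilon,\gamma(k)\,\cdot\,\rangle=0$, only the derivative of $\nabla\sigma$ contributes. By isotropy of $\mathcal S$, only its $\underline k$-component matters, and that component is $-\partial_\lambda\vartheta=-1$. So, modulo (17), the first term of (16) is a constant multiple of $v'/\sigma^2$.

In both cases the remaining numerator of $1/\sigma$ is $O(d+v')$. The terms in $1/\sigma$ and $\ln\sigma$ are thus dominated by $C/d$, and together they give $K_h$ in the limit. Finally, rescaling $y'-y$ by $\sqrt{v'}$ gives
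$$\frac{2v'^2}{\sigma^3}\to\frac{2\pi\,\delta_q(y,y')}{(\lambda-\lambda')^2},\qquad\frac{v'}{\sigma^2}\to\frac{2\pi\,\delta_q(y,y')}{\lambda-\lambda'},$$
where $\delta_q$ is the delta kernel of $dA$. This proves the claim for $\lambda>\lambda'$. For $\lambda<\lambda'$ one lets $v'\uparrow0$ instead. $\square$
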